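\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{A Short Proof of Perfectness for Metrics on $S^3$\\
  All of Whose Geodesics Are Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

If every geodesic of a Riemannian manifold is closed, then by a theorem
of Wadsley \cite{Wa} the unit speed geodesics have a common period.
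Berger's conjecture predicts that in the simply connected case none of
them closes up earlier than the others. It was proved for $S^2$ by
Gromoll and Grove \cite{GG} and for spheres of dimension at least four
by Radeschi and Wilking \cite{RW}. Recent preprints of Dittmer
\cite{D1,D2} treat $S^3$. They start from Olsen's description of the
exceptional geodesics, which is in turn deduced from the main theorem
of \cite{O}:

\begin{thm}\label{perfect}
  Suppose that all geodesics of a Riemannian metric on $S^3$ are
  closed. Then the energy function on the free loop space is perfect
  for rational $S^1$-equivariant cohomology, relative to the point
  curves.
\end{thm}

We give a short proof of this theorem. On the way we obtain the second
theorem of \cite{O}, which is derived there from the first.

\begin{thm}\label{orientable}
  For such a metric every negative bundle of the energy function is
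  orientable, and so is its $S^1$-Borel construction.
\end{thm}

Olsen's proof of Theorem~\ref{perfect} rests on Wilking's Index Parity
Theorem \cite{Wi}. Its longest part deals with negative bundles that
might be nonorientable. There the Riemann--Hurwitz formula is used to
count exceptional geodesics, and the count is compared, degree by
degree, with the equivariant cohomology of the loop space. Radeschi and
Wilking \cite{RW} extended Theorem~\ref{perfect} to all simply
connected manifolds with only closed geodesics. They also use the Index
Parity Theorem and the cohomology of the loop space, together with gap
estimates for the indices of iterates. They obtain orientability from a
separate study of two-parameter families of Poincar\'e maps.

None of these tools is needed on $S^3$. The new point is that index
parity can be read off from an orientation that exists for trivial
reasons. Every closed geodesic has an iterate in a critical manifold
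diffeomorphic to $T^1S^3$. This manifold is simply connected, so its
negative bundle is orientable, and this forces all indices to have the
same parity. For perfectness it does not matter which parity it is.
Equality of the parities then allows us to push the orientations of the
other negative bundles down to orbit spaces, which are simply connected
as well. The nonorientable case never arises.

The remaining ingredients are known, and we include their short proofs.
The Morse--Bott property is an observation of Wilking \cite{Wi}. The
sign formula of Lemma~\ref{sign} is classical; compare
\cite[Section 4.1]{K}. The orientability of the critical manifolds and
Proposition~\ref{quotient}, including the use of Smith theory, are due
to Olsen \cite[Section 3]{O}. Proposition~\ref{orient} extends his
argument for critical circles. In Section~\ref{conseq} we note that the
common parity is even and that Theorem~\ref{perfect} holds over $\Z$.

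\section{Preliminaries}\label{prelim}

We fix notation and list the standard results that will be used. For
Morse theory on the free loop space see \cite{K} and \cite{H}.

Let $S^1=\R/2\pi\Z$, let $\Lambda=W^{1,2}(S^1,S^3)$, and let
$\E(c)=\int_0^{2\pi}|\dot c|^2\,dt$. Put $\Lambda^a=\E^{-1}([0,a])$,
so that $\Lambda^0$ is the space of point curves. The circle acts on
$\Lambda$ by rotating the parameter. Each rotation is an isometry and
preserves $\E$. By a closed geodesic we mean a nonconstant critical
point of $\E$, and by a critical manifold a connected component of the
set of closed geodesics. The $m$th iterate of $c$ is $c^m(t)=c(mt)$.
Every closed geodesic is of the form $c^m$ with $c$ prime, and its
isotropy group is then generated by the rotation through $2\pi/m$.

At a closed geodesic $c$ the Hessian of $\E$ has a spectral
decomposition
\[
  T_c\Lambda=V_c^-\oplus V_c^0\oplus V_c^+ .
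\]
The kernel $V_c^0$ is the space of periodic Jacobi fields, and
$\ind c=\dim V_c^-$ is finite. The function $\E$ is called Morse--Bott
if each critical manifold $N$ is a submanifold with $T_cN=V_c^0$. The
spaces $V_c^-$ then form an $S^1$-vector bundle over $N$, the negative
bundle. In particular the index has a constant value $\ind N$ on $N$.

We write $H^*_{S^1}(X;R)=H^*(X\times_{S^1}ES^1;R)$. Since $S^1$ is
connected, the Borel construction of an orientable $S^1$-vector bundle
is orientable. Suppose that $\E$ is Morse--Bott with discrete critical
values and orientable negative bundles. Let $a_1<a_2<\cdots$ be the
positive critical values, and choose $0<b_0<a_1<b_1<a_2<\cdots$. Then
$\Lambda^{b_0}$ deformation retracts equivariantly onto $\Lambda^0$,
and equivariant Morse theory and the Thom isomorphism give
\begin{equation}\label{thom}
  H^i_{S^1}(\Lambda^{b_j},\Lambda^{b_{j-1}};R)\cong
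  \bigoplus_{\E(N)=a_j}H^{i-\ind N}_{S^1}(N;R).
\end{equation}
The function $\E$ is \emph{perfect relative to the point curves} if,
for all $i$ and $j$, the connecting homomorphism $\delta$ vanishes in
the exact sequence
\begin{multline}\label{triple}
  H^{i-1}_{S^1}(\Lambda^{b_{j-1}},\Lambda^0;R)
  \xrightarrow{\ \delta\ }
  H^i_{S^1}(\Lambda^{b_j},\Lambda^{b_{j-1}};R)\\
  \longrightarrow H^i_{S^1}(\Lambda^{b_j},\Lambda^0;R)
  \longrightarrow H^i_{S^1}(\Lambda^{b_{j-1}},\Lambda^0;R).
\end{multline}

Now let $S^1$ act smoothly, with finite isotropy groups, on a closed
manifold $X$. We use the following facts; see \cite{Br}. Only finitely
many isotropy groups occur. The components of the fixed point set of a
subgroup are closed submanifolds, whose tangent spaces consist of the
fixed vectors. By the Slice Theorem, an orbit with isotropy group
$\Gamma$ has an invariant neighborhood $S^1\times_\Gamma D$, where
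$\Gamma$ acts orthogonally on the disc $D$. We have
$H^*_{S^1}(X;\Q)\cong H^*(X/S^1;\Q)$, and these groups vanish in
degrees $\geq\dim X$. With any coefficients there is the Gysin sequence
\[
  H^{i-2}_{S^1}(X)\to H^i_{S^1}(X)\to H^i(X)\to
  H^{i-1}_{S^1}(X)\to H^{i+1}_{S^1}(X).
\]
Finally, for a prime $p$ the Smith inequality
\cite[Theorem III.4.1]{Br} states that
\begin{equation}\label{smith}
  \sum_i\dim H^i(\Fix(\Z_p);\Z_p)\leq\sum_i\dim H^i(X;\Z_p).
\end{equation}

\section{Perfectness of the Energy Function}\label{proof}

From now on all geodesics of the metric on $S^3$ are closed. By
Wadsley's theorem we may scale the metric so that their least common
period is $2\pi$. The geodesic flow $\phi_t$ is then an effective
action of $S^1$, with finite isotropy groups, on
\[
  \Sigma=T^1S^3\cong S^3\times S^2 .
\]
The map $c\mapsto\dot c(0)/|\dot c(0)|$ identifies the closed geodesics
of length $\ell$ with $\Fix(\phi_\ell)\subseteq\Sigma$. Rotation of the
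parameter by $\theta$ corresponds to $\phi_{\ell\theta/2\pi}$, so the
two circle actions have the same orbits. If $\Fix(\phi_\ell)$ is
nonempty, then $\ell=2\pi k/n$ with $k$ and $n$ coprime, and
$\Fix(\phi_\ell)=\Fix(\Z_n)$. Only finitely many $n$ occur, so the
critical values of $\E$ are discrete. The closed geodesics of length
$2\pi k$ form a single critical manifold $\Sigma_k\cong\Sigma$.

\begin{lemma}\label{bott}
  The energy function is Morse--Bott. Each critical manifold is a
  closed orientable manifold of dimension $1$, $3$ or $5$.
\end{lemma}

\begin{proof}
  Let $N$ be a component of $\Fix(\phi_\ell)$, let $v\in N$, and let
  $A$ be the differential of $\phi_\ell$ at $v$. Then $A$ has finite
  order and $T_vN=\Ker(A-\id)$. Vectors in $T_v\Sigma$ are the initial
  data of the Jacobi fields $J$ along $c(t)=\exp(tv)$ with
  $\langle J',\dot c\rangle=0$, and $A$ advances these data by the time
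  $\ell$. Every $\ell$-periodic Jacobi field satisfies
  $\langle J',\dot c\rangle=0$, because $\langle J,\dot c\rangle$ is
  affine and periodic. Hence $T_vN$ is the kernel of the Hessian.

  The flow preserves the canonical contact form $\alpha$ on $\Sigma$.
  Thus $A$ acts symplectically on $(\Ker\alpha_v,d\alpha)$, and it
  fixes the direction of the flow. As $A$ has finite order,
  $\Ker\alpha_v$ is the direct sum of the kernel and the image of the
  restriction of $A-\id$. These summands are $d\alpha$-orthogonal, so
  the kernel is a symplectic subspace. Consequently $N$ has odd
  dimension $2d+1$, and $\alpha\wedge(d\alpha)^d$ is a volume form on
  $N$.
\end{proof}

The next lemma links indices to orientations. It will be used once in
each direction.

\begin{lemma}\label{sign}
  Let $c$ be a closed geodesic and let $\gamma=c^m$. The rotation $T$
  through $2\pi/m$ acts on $V_\gamma^-$ with determinant
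  $(-1)^{\ind\gamma-\ind c}$.
\end{lemma}

\begin{proof}
  The vectors of $T_\gamma\Lambda$ fixed by $T$ are the fields
  $X(t)=Y(mt)$ with $Y\in T_c\Lambda$, and for them
  $\Hess_\gamma\E(X,X)=m^2\Hess_c\E(Y,Y)$. So the Hessian has index
  $\ind c$ on the fixed space of $T$. Since $T$ preserves the spectral
  decomposition, this fixed space is the sum of its intersections with
  $V_\gamma^-$, $V_\gamma^0$ and $V_\gamma^+$. Therefore the fixed space
  of $T$ in $V_\gamma^-$ has dimension $\ind c$. An orthogonal map whose
  fixed space has codimension $r$ has determinant $(-1)^r$, because its
  nonreal eigenvalues come in conjugate pairs.
\end{proof}

We now prove Theorems~\ref{perfect} and~\ref{orientable}. The aim is to
show that all the groups \eqref{thom} are concentrated in degrees of
one parity. We treat in turn the indices, the cohomology of the
critical manifolds, and the orientations.

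\begin{prop}\label{parity}
  The indices of any two closed geodesics are congruent modulo $2$.
\end{prop}

\begin{proof}
  As $\Sigma_k$ is simply connected, its negative bundle has an
  orientation. As $S^1$ is connected, every rotation preserves this
  orientation. In particular, a rotation that fixes $\gamma\in\Sigma_k$
  acts on $V_\gamma^-$ with determinant $1$. By Lemma~\ref{sign},
  \[
    \ind c\equiv\ind\Sigma_k \pmod 2
    \qquad\text{whenever } c^m\in\Sigma_k \text{ for some } m.
  \]
  All lengths are rational multiples of $2\pi$, so any two closed
  geodesics have iterates in one and the same $\Sigma_k$.
\end{proof}

\begin{prop}\label{quotient}
  Let $N$ be a critical manifold. If $\dim N<5$, then $N/S^1$ is a
  point or a two-sphere. In all cases $H^i_{S^1}(N;\Q)=0$ for odd $i$.
\end{prop}

\begin{proof}
  If $\dim N=1$, then $N$ is a single orbit.

  Let $\dim N=3$. The action preserves an orientation of $N$ and the
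  direction of the orbits, so the isotropy groups act on the slices by
  rotations. Hence $N/S^1$ is a closed orientable surface, say of genus
  $h$. By the Gysin sequence $H^1_{S^1}(N;\Q)=\Q^{2h}$ injects into
  $H^1(N;\Q)$. By Poincar\'e duality the rational Betti numbers of $N$
  add up to at least $2+4h$.

  On the other hand, $N$ is a component of $\Fix(\Z_n)$ for some $n>1$.
  Let $p$ be a prime divisor of $n$. The component of $\Fix(\Z_p)$ that
  contains $N$ is not all of $\Sigma$, since the flow acts effectively.
  By Lemma~\ref{bott} it has dimension three, so it equals $N$.
  Rational Betti numbers are bounded by those with coefficients in
  $\Z_p$, and \eqref{smith} for $X=S^3\times S^2$ gives $2+4h\leq4$.
  Thus $h=0$.

  If $\dim N=5$, then $N\cong S^3\times S^2$. With rational
  coefficients $H^1(N)=H^4(N)=0$, and $H^i_{S^1}(N)=0$ for $i\geq5$.
  The exact sequences
  \[
    0\to H^1_{S^1}(N)\to H^1(N)
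    \qquad\text{and}\qquad
    H^4(N)\to H^3_{S^1}(N)\to H^5_{S^1}(N)
  \]
  dispose of the degrees $1$ and $3$.
\end{proof}

\begin{prop}\label{orient}
  The negative bundle over every critical manifold $N$ is orientable.
\end{prop}

\begin{proof}
  If $\dim N=5$, then $N$ is simply connected. So let $\dim N<5$, and
  let $\gamma\in N$ have isotropy group $\Gamma$. By Lemma~\ref{sign}
  and Proposition~\ref{parity}, $\Gamma$ preserves the orientations of
  $V_\gamma^-$. Consider a neighborhood $S^1\times_\Gamma D$ in $N$ of
  the orbit of $\gamma$. Each orientation of $V_\gamma^-$ extends
  uniquely over the disc $D$, and by uniqueness the extension is
  $\Gamma$-invariant. Translating it by $S^1$ gives an invariant
  orientation over the whole neighborhood.

  It follows that the pairs consisting of an orbit and an orientation
  of the negative bundle along that orbit form a twofold covering of
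  $N/S^1$. By Proposition~\ref{quotient} the base is simply connected.
  So the covering has a section, and a section is an orientation of the
  negative bundle over $N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{perfect} and~\ref{orientable}]
  Theorem~\ref{orientable} follows from Proposition~\ref{orient}, since
  $S^1$ is connected. Hence \eqref{thom} applies. Let $\sigma$ be the
  common parity of the indices given by Proposition~\ref{parity}. By
  Proposition~\ref{quotient},
  \[
    H^i_{S^1}(\Lambda^{b_j},\Lambda^{b_{j-1}};\Q)=0
    \qquad\text{for } i\not\equiv\sigma \pmod 2 .
  \]
  By \eqref{triple} and induction on $j$, the groups
  $H^i_{S^1}(\Lambda^{b_j},\Lambda^0;\Q)$ also vanish for
  $i\not\equiv\sigma$. The homomorphism $\delta$ raises the degree by
  one, so its source or its target is zero. Thus $\E$ is perfect.
\end{proof}

\section{Consequences}\label{conseq}

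The following two statements were not used above. The first is
Wilking's Index Parity Theorem \cite{Wi} in the case of $S^3$.

\begin{cor}
  Every closed geodesic has even index.
\end{cor}

\begin{proof}
  Since $S^3$ is a group,
  $(\Lambda,\Lambda^0)\simeq(S^3\times\Omega S^3,S^3)$. So
  $H^i(\Lambda,\Lambda^0;\Q)$ vanishes for $i<2$ and equals $\Q$ for
  $i=2$. The Gysin sequence of the pair gives
  $H^2_{S^1}(\Lambda,\Lambda^0;\Q)=\Q$. Over a field this group is the
  inverse limit of the groups $H^2_{S^1}(\Lambda^{b_j},\Lambda^0;\Q)$,
  and these would all vanish if $\sigma$ were odd.
\end{proof}

The second uses a Gysin sequence argument that also appears in
\cite[Section 4]{D1}.

\begin{cor}
  Relative to the point curves, $\E$ is perfect for integral
  $S^1$-equivariant cohomology.
\end{cor}

\begin{proof}
  A critical manifold $N$ is a circle, a closed orientable
  three-manifold, or $S^3\times S^2$. In each case $H^i(N;\Z)$ is
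  torsion free for odd $i$. For such $i$ the finitely generated group
  $H^i_{S^1}(N;\Z)$ is finite, by Proposition~\ref{quotient}. If
  $H^{i-2}_{S^1}(N;\Z)=0$, then the Gysin sequence embeds
  $H^i_{S^1}(N;\Z)$ in $H^i(N;\Z)$, so it is zero. By induction
  $H^i_{S^1}(N;\Z)=0$ for all odd $i$, and the proof of
  Theorem~\ref{perfect} applies with $\Z$ in place of $\Q$.
\end{proof}

\begin{thebibliography}{Wad75}

\bibitem[Bre72]{Br}
G.~E. Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, 1972.

\bibitem[Dit26a]{D1}
J.~Dittmer.
\newblock Isotropy sets of periodic geodesic flows on three-dimensional
manifolds.
\newblock arXiv:2610.29017, 2026.

\bibitem[Dit26b]{D2}
J.~Dittmer.
\newblock The Berger conjecture for three dimensional manifolds.
\newblock arXiv:2610.41006, 2026.

\bibitem[GG81]{GG}
D.~Gromoll and K.~Grove.
\newblock On metrics on $S^2$ all of whose geodesics are closed.
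\newblock {\em Invent. Math.}, 65:175--177, 1981.

\bibitem[Hin84]{H}
N.~Hingston.
\newblock Equivariant Morse theory and closed geodesics.
\newblock {\em J. Differential Geom.}, 19:85--116, 1984.

\bibitem[Kli78]{K}
W.~Klingenberg.
\newblock {\em Lectures on Closed Geodesics}.
\newblock Springer, 1978.

\bibitem[Ols09]{O}
J.~Olsen.
\newblock Three dimensional manifolds all of whose geodesics are closed.
\newblock arXiv:0905.3760, 2009.

\bibitem[RW17]{RW}
M.~Radeschi and B.~Wilking.
\newblock On the Berger conjecture for manifolds all of whose geodesics
are closed.
\newblock {\em Invent. Math.}, 210:911--962, 2017.

\bibitem[Wad75]{Wa}
A.~W. Wadsley.
\newblock Geodesic foliations by circles.
\newblock {\em J. Differential Geom.}, 10:541--549, 1975.

\bibitem[Wil01]{Wi}
B.~Wilking.
\newblock Index parity of closed geodesics and rigidity of Hopf
fibrations.
\newblock {\em Invent. Math.}, 144:281--295, 2001.

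\end{thebibliography}

\end{document}
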